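# Sharp Flux Thresholds for Barriers to Transport in the Standard Volume-Preserving Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** *AMS Numbers:* 37J40, 37C55, 37G10

We determine how much net flux $\lambda$ the trapped orbits of the Standard Volume-Preserving Map can withstand at forcing amplitude $\varepsilon\neq0$. Bounded orbits exist if and only if $|\lambda|<\frac{3\sqrt3}{2}|\varepsilon|$. For an open and dense set of parameters in this cone, however large $\varepsilon$ is, there are secondary invariant tori enclosing a positive volume. For the resonance at unit action we compute the threshold through second order in $\varepsilon$. Both results contradict the bound $\lambda\le\varepsilon+\varepsilon^2$ asserted on numerical evidence by Fox and de la Llave.

## 1 Introduction

A net flux sweeps particles along a periodically forced channel, and invariant surfaces can hold some of them back. This raises two questions.

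1. How much flux is needed to remove every trapped orbit?
2. Can a positive volume stay trapped when the forcing is strong?

Fox and de la Llave [FL14] studied trapping numerically and identified secondary tori as the barriers. For the map (1) below they asserted that these tori exist only if $\lambda\le\varepsilon+\varepsilon^2$, and they asked for a sharper and rigorous threshold. They also recorded as open the existence of such tori under very strong perturbation.

We find that there are two thresholds.

- On the whole phase space the threshold is exactly $\frac{3\sqrt3}{2}|\varepsilon|$, for every $\varepsilon\ne0$. Secondary tori exist for an open and dense set of parameters below it (Theorems 1 and 3).
- In a fixed window of actions the threshold is at most $|\varepsilon|+O(\varepsilon^2)$. At the resonance $z=1$ examined in [FL14] it equals $\varepsilon+C_*\varepsilon^2+O(\varepsilon^3)$, where $C_*=\pi/\sin^2(\pi\gamma)\approx3.6$ (Theorems 1 and 2).

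The asserted bound therefore fails at second order in the region that was simulated, and at first order globally. The tori responsible for the global threshold lie at large action, beyond the reach of those simulations.

### 1.1 Preliminaries

The Standard Volume-Preserving Map $f$ of [DM12] acts on $\mathbb T^2\times\mathbb R$. With the flux term and constants of [FL14] it reads

$$z'=z+F(x),\qquad x'=x+\Omega(z'),\tag{1}$$

where $\Omega(z)=(\gamma+z,\,2z^2)$, $\gamma=\frac12(\sqrt5-1)$, and

$$F=\lambda+\varepsilon g,\qquad g(x)=\sin2\pi x_1+\sin2\pi x_2+\sin2\pi(x_1-x_2).$$

An orbit is *bounded* if $z_t$ is bounded for $t\ge0$. A *secondary torus* is an embedded analytic two-torus that bounds a solid torus and is invariant under some iterate $f^q$. As with island chains, $q>1$ is allowed. All orbits in the solid torus are bounded.

In the variables $\theta=x_1$ and $v=x_2-x_1/2$ on the universal cover,

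$$F(\theta,v)=\lambda+\varepsilon(\sin2\pi\theta+2\sin\pi\theta\cos2\pi v).\tag{2}$$

Put $G(\theta)=\sin2\pi\theta+2\sin\pi\theta$. Since $G'=2\pi(2\cos\pi\theta-1)(1+\cos\pi\theta)$, the extreme values of $g$ are $\pm g_*$ with $g_*=G(\frac13)=\frac{3\sqrt3}2$. Each is attained at a single point of $\mathbb T^2$. We write

$$\mathcal C=\{(\varepsilon,\lambda):|\lambda|<g_*|\varepsilon|\}.$$

We will also use the congruence

$$2(n-\gamma)^2\equiv-(4n+2)\gamma \pmod 1,\qquad n\in\mathbb Z.\tag{3}$$

In particular, $\Omega(z)$ never belongs to $\mathbb Z^2$.

Codimension-one tori of near-integrable volume-preserving maps were constructed by Cheng and Sun, Xia, and Herman [CS90, Xia92, Yoc92]. A case with one slow angle is treated in [VM12]. Dullin and Meiss [DM12] described resonant tubes by averaging. A proof that such tubes exist near integrability is announced in [FL14], so the new content of Theorem 2 is the threshold. For the area-preserving map with flux, see [GRF06].

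Tori also appear in the "bubble" created by a saddle-center-Hopf bifurcation. This goes back to Broer [Bro81] for flows. It was studied for maps in [DM09], and in [MMSV18] for a family designed to have such bifurcations. We will show that these bifurcations are dense in $\mathcal C$ for the given family (1).

Our model is Duarte's theorem [Dua94] on islands of the area-preserving standard map at large parameter. The construction borrows the anti-integrable limit [Aub92] and the rescaling of a return map to a quadratic map, as in [GMO06]. I know of no earlier proof of either threshold, or of the existence of secondary tori of (1) at large $\varepsilon$.

Section 2 collects the perturbation theory. Section 3 proves the upper bounds on the flux, and Section 4 constructs the orbits and tori that make them sharp. Auxiliary notation is local to each argument.

## 2 Analytical Methods

### 2.1 Averaging

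Let $\mathcal R$ be either the rotation $(s,w)\mapsto(s,e^{i\omega}w)$ of $\mathbb R\times\mathbb C$ with $\omega/2\pi$ irrational, or the translation $x_1\mapsto x_1+\gamma$ of $\mathbb T^2\times\mathbb R$, in which case $\omega=2\pi\gamma$. Its powers are dense in a circle group.

"Polynomial" will mean trigonometric polynomial in the angles. A polynomial vector field $K$ is a finite sum of harmonics $K_k$ with $\mathcal R^*K_k=e^{ik\omega}K_k$. Its time-one map is written $e^K$. The following lemma is standard; compare [DM12, §5].

**Lemma 1.** *Let $f_\mu$ be an analytic family of volume-preserving maps with $f_0=\mathcal R$, whose Taylor coefficients in $\mu$ are polynomial. For every $N$ there is a volume-preserving change of variables $\Psi=\mathrm{id}+\mu Z+O(\mu^2)$ such that, on compact complex sets,*

$$\Psi^{-1}f_\mu\Psi=\mathcal R\circ e^X+O(\mu^{N+1}),\qquad X=\sum_{j=1}^N\mu^jX_j .$$

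*The $X_j$ are polynomial, divergence-free, invariant under the circle group, and independent of $N$. If $f_\mu=\mathcal R\circ e^{\mu K+\mu^2K'}+O(\mu^3)$, then*

$$Z=\sum_{k\ne0}\frac{K_k}{e^{ik\omega}-1},\qquad X_1=K_0,\qquad X_2=K'_0\pm\frac i2\sum_{k>0}\cot\frac{k\omega}2\,[K_{-k},K_k],\tag{4}$$

*where the sign depends on the bracket convention.*

*Proof.* Suppose that the map is normalized below order $j$. The error at order $j$ is a polynomial field $Q$, which is divergence-free because volume is preserved. Conjugation by $e^{\mu^jZ_j}$ replaces $Q$ by $Q+Z_j-\mathcal R^*Z_j$. The divergence-free choice $Z_j=\sum_{k\ne0}Q_k/(e^{ik\omega}-1)$ leaves only $Q_0$.

For $X_2$, apply the Baker–Campbell–Hausdorff formula to $e^{-\mu\mathcal R^*Z}e^{\mu K+\mu^2K'}e^{\mu Z}$, using $\mathcal R^*Z=Z+K-K_0$. The second-order term has the same zero harmonic as $K'\pm\frac12[K,Z]$. Pairing $k$ with $-k$ gives (4). ∎

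Modulo the circle group, $X$ is a locally Hamiltonian planar field. Along a family of its closed orbits we use three coordinates: the energy $r$, the normalized time $\psi_1$, and the symmetry angle $\psi_2$, corrected by a periodic function so that it advances uniformly. Then $\mathcal R\circ e^X$ becomes $(\psi+\alpha(r),r)$. Here $\alpha_1$ is the inverse period, and $\alpha_2$ is $\omega/2\pi$ plus the mean angular velocity of $X$, measured in turns.

### 2.2 Persistence of Tori

Our frequency curves $\alpha(r)$ will have small curvature. We therefore need the theorem of [CS90, Xia92] with a smallness condition that is polynomial in the curvature. The proof follows the classical scheme [SM71].

**Lemma 2.** *Fix a compact interval $J$ and constants $\sigma,M>0$. The following holds for all sufficiently small $\chi>0$. Let*

$$T(\psi,r)=(\psi+\alpha(r)+a(\psi,r),\ r+b(\psi,r)),\qquad\psi\in\mathbb T^2,$$

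*be real analytic and holomorphic for $|\operatorname{Im}\psi|<\sigma$, $\operatorname{dist}(r,J)<\sigma$. Assume that $|\alpha|\le M$ and $|a|,|b|\le\chi^{200}$ there, and that $|\det(\alpha',\alpha'')|\ge\chi$ on $J$. Assume also that every analytic graph $r=r(\psi)$ in the real domain meets its image. Then $T$ has an invariant analytic graph.*

*Proof.* Constants implied by $\lesssim$ depend only on $J,\sigma,M$. Put $t_0=\chi$, $t_{j+1}=t_j^{3/2}$ and $\sigma_j=\sigma(1+2^{-j})/2$. Starting from $J_0=J$ and $T_0=T$, we construct nested compact sets $J_j$ and successively conjugate maps

$$T_j=(\psi+\alpha_j+a_j,\ r+b_j),\qquad |a_j|,|b_j|\le t_j^{200},$$

holomorphic for $|\operatorname{Im}\psi|<\sigma_j$, $\operatorname{dist}(r,J_j)<t_j^{11}$. The first two derivatives of $\alpha_j$ are uniformly bounded there. On the real line, $\alpha_j$ has a $C^3$ extension with $\|\alpha_j-\alpha\|_{C^3(J)}\lesssim\chi^{164}$.

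*The inductive step.* Write $t=t_j$ and set

$$J_{j+1}=\{r\in J_j:\operatorname{dist}(k\cdot\alpha_j(r),\mathbb Z)\ge t^{10}\text{ for }0<|k|\le1/t\}.$$

On the complex $t^{12}$-neighborhood of $J_{j+1}$ these divisors remain $\gtrsim t^{10}$. Let $[\,\cdot\,]$ denote the mean over $\psi$, and let the superscript $\le$ denote Fourier truncation at $1/t$. Solve, with zero means,

$$V(\psi+\alpha_j,r)-V(\psi,r)=b_j^\le-[b_j],\qquad U(\psi+\alpha_j,r)-U(\psi,r)=a_j^\le-[a_j]+\alpha_j'V.$$

There are $\lesssim t^{-2}$ modes, so $|U|,|V|\lesssim t^{178}$. By Cauchy's estimate their first derivatives are $\lesssim t^{166}$ on a slightly smaller domain.

Conjugate by $\mathrm{id}+(U,V)$. Every quadratic error is $\lesssim t^{178+166}$, and the Fourier tails are smaller still. For $|\operatorname{Im}\psi|<\sigma_{j+1}$ and $\operatorname{dist}(r,J_{j+1})<t^{12}/2$ we obtain

$$T_{j+1}=(\psi+\alpha_j+[a_j],\ r+[b_j])+O(t^{344}).$$

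The accumulated conjugacy is $C^1$-close to the identity and takes horizontal tori to graphs. The intersection hypothesis therefore gives $|[b_j]|\lesssim t^{344}$ for real $r$ within $t^{12}/4$ of $J_{j+1}$.

Apply the two-constants theorem on half-discs of radius $t^{12}/4$ centered in $J_{j+1}$, where $|[b_j]|\le t^{200}$. Within distance $t_{j+1}^{11}=t^{33/2}$ of the center, the circular arc has harmonic measure $O(t^{9/2})$. Hence $|[b_j]|\lesssim t^{343}$ there.

Set $\alpha_{j+1}=\alpha_j+[a_j]$ near $J_{j+1}$, and extend the increment along the real line by a cutoff of scale $t^{12}$. Its $C^3$ norm is $\lesssim t^{164}$. Since $t_{j+1}^{200}=t^{300}$, the induction closes.

*The excluded set.* On $J$ we have $|\det(\alpha_j',\alpha_j'')|\ge\chi/2$. For each $k\neq0$ we can therefore cut $J$ into $\lesssim\chi^{-1}$ intervals, on each of which the first or the second derivative of $k\cdot\alpha_j$ has modulus $\gtrsim\chi$ throughout. On such an interval each of the $\lesssim1/t$ relevant integers excludes measure $\lesssim(t^{10}/\chi)^{1/2}$. As $\chi\ge t$,

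$$|J_j\setminus J_{j+1}|\lesssim t^{-2}\chi^{-1}t^{-1}(t^{10}/\chi)^{1/2}\le t^{1/2}.$$

Thus some $r$ belongs to every $J_j$. At this $r$ the conjugacies converge for $|\operatorname{Im}\psi|<\sigma/2$, and their limit parametrizes an invariant graph. ∎

In our applications the intersection hypothesis is automatic. Each graph will bound a solid torus $V$ in $\mathbb R^3$ or $\mathbb T\times\mathbb R^2$, and $T$ will be a volume-preserving diffeomorphism of that space with $TV\cap V\ne\emptyset$. If the boundaries of $V$ and $TV$ were disjoint, one of these sets would lie in the interior of the other. This is impossible because their volumes agree.

### 2.3 Tori near a Saddle-Center-Hopf Bifurcation

For area-preserving maps, the twist coefficient generically has a pole at the $1:3$ resonance (see [DMS00]). We use the same pole to verify the curvature condition without computing any cubic terms.

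**Proposition 3.** *Let $R_p$, $p\in\mathbb R^2$, be an analytic family of volume-preserving diffeomorphisms of $\mathbb R^3$. Suppose that along an analytic curve $p(\omega)$, with $\omega$ near $2\pi/3$, there is an analytically varying fixed point with multipliers $1,e^{\pm i\omega}$. Suppose that at $\omega=2\pi/3$, in coordinates diagonalizing the linear part,*

$$s'=s+A_1s^2+A_2|w|^2+\cdots,\qquad w'=e^{i\omega}w+A_3\bar w^2+\cdots,$$

*where the dots denote the other nonlinear monomials. Assume that*

$$A_1A_2>0,\qquad A_3\ne0,\qquad \partial_ps'\ne0\ \text{ at the fixed point}.$$

*Then $p(2\pi/3)$ is in the closure of an open set of parameters for which $R_p$ has an invariant analytic torus. This torus bounds a solid torus in any prescribed neighborhood of the fixed point.*

*Proof.* The three displayed monomials are resonant, so the hypotheses are unaffected by coordinate changes tangent to the identity. We use affine coordinates depending analytically on $\omega$, and take $\omega/2\pi$ irrational.

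Choose a direction $e$ in parameter space with $A_1\partial_es'<0$. Put $p=p(\omega)+\mu^2e$ and magnify the coordinates by $1/\mu$. Lemma 1 applies. After constant rescalings of $s$, $w$ and $e$, the divergence-free field $X_1$ is

$$\dot s=1-s^2-I,\qquad\dot I=2sI,\qquad\dot\phi=bs,\qquad\text{where }w=\sqrt I\,e^{i\phi}.$$

The $(s,I)$ system has Hamiltonian $H=I(1-s^2-I/2)$, with closed orbits $H=r$ for $0<r<\frac12$. Let $\tau(r)$ be their period and $\mathcal J(r)=\oint I\,dt$. As $r\to\frac12$, we have $\mathcal J\to\sqrt2\,\pi$. As $r\to0$, we have $\tau\to\infty$ and

$$\mathcal J=\int_{s^2<1-\sqrt{2r}}\frac{2(1-s^2)\,ds}{\sqrt{(1-s^2)^2-2r}}\longrightarrow4 .$$

Hence $1,\tau,\mathcal J$ are linearly independent, and the analytic curve $(1/\tau,\mathcal J/\tau)$ lies on no line. Fix a compact interval $J$ on which the determinant $\Delta$ of its first two derivatives does not vanish.

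The field $K$ of Lemma 1 is quadratic. Its only harmonics with $|k|\ge3$ are $c\bar w^2\partial_w$ and its conjugate, where $c$ tends to a nonzero limit as $\omega\to2\pi/3$. Since $[\bar w^2\partial_w,w^2\partial_{\bar w}]=2iI\partial_\phi$, formula (4) gives

$$X_2=\Gamma I\partial_\phi+\widetilde X_2,\qquad|\Gamma|=|c|^2\,|\cot(3\omega/2)|.$$

As $\omega\to2\pi/3$, the coefficient $\Gamma$ diverges while $\widetilde X_2$ stays bounded.

The time average of $s$ under $X_1$ is zero, because $2s=\dot I/I$. Its first correction in $\mu$ does not involve $\Gamma$. Thus the normal form has frequencies

$$\alpha_1=\frac\mu\tau+O(\mu^2),\qquad2\pi\alpha_2=\omega+\mu^2\Big(\Gamma\frac{\mathcal J}\tau+\Xi(r)\Big)+O(\mu^3),$$

where $\Xi$ is bounded in $C^2(J)$ uniformly in $\omega$. It follows that

$$2\pi\det(\alpha',\alpha'')=\mu^3\big(\Gamma\Delta+O(1)\big)+O(\mu^4).$$

Fix $\omega$ so close to $2\pi/3$ that the determinant has modulus at least $\mu^3$ for small $\mu$. The coordinates $(\psi,r)$ are holomorphic on a neighborhood independent of $\mu$. Lemma 2 now applies with $\chi=\mu^3$ and $N=601$. Its smallness condition holds with room to spare, so it also holds for all nearby $p$. ∎

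## 3 Escape of Orbits

**Theorem 1.**

(a) *If $(\varepsilon,\lambda)\notin\mathcal C$ and $(\varepsilon,\lambda)\ne(0,0)$, then no orbit is bounded.*

(b) *For each $L$ there is a constant $C_L$ such that, if an orbit remains in $|z|\le L$, then $|\lambda|\le|\varepsilon|+C_L\varepsilon^2$.*

(c) *There is an interval $J_1$ around $1$ such that, if $\varepsilon>0$ is small and an orbit remains in $\mathbb T^2\times J_1$, then*

$$|\lambda|\le\varepsilon+C_*\varepsilon^2+O(\varepsilon^3),\qquad C_*=\frac{\pi}{\sin^2\pi\gamma}.$$

*Proof.* (a) If $|\lambda|>g_*|\varepsilon|$, then $F$ has one sign and is bounded away from zero. If equality holds, $F$ has one sign and a single zero. Along a bounded orbit, $z_t$ would then converge and $x_t$ would tend to that zero. This forces $\Omega(\lim z_t)\in\mathbb Z^2$, contradicting (3).

(b) The closure of the orbit supports an invariant probability measure $m$. We have $\int F\,dm=0$, so $F=O(\varepsilon)$.

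Write $\mathbf e(a)=e^{2\pi ia}$. Let $k\in\mathbb Z^2$, and let $\chi(z)$ be a smooth function such that $u=\chi/(\mathbf e(k\cdot\Omega)-1)$ is smooth. Invariance of $m$, tested on $u(z)\mathbf e(k\cdot x)$, gives

$$\int\chi\,\mathbf e(k\cdot x)\,dm=-\int(u+\chi)'F\,\mathbf e(k\cdot x)\,dm+O(\varepsilon^2)=O(\varepsilon).\tag{5}$$

For $k=(1,0),(0,1),(1,-1)$, the sets $\{|z|\le L:k\cdot\Omega(z)\in\mathbb Z\}$ are finite. They are pairwise disjoint because $\Omega(z)\notin\mathbb Z^2$. Take cutoffs $0\le\chi_k\le1$, equal to one near these sets and with disjoint supports. Applying (5) to $1-\chi_k$ gives

$$\int g\,dm=\int\sum_k\chi_k(z)\sin(2\pi k\cdot x)\,dm+O(\varepsilon).$$

The last integral has modulus at most one, and $\lambda=-\varepsilon\int g\,dm$.

(c) Choose a compact interval $J_1$ around $1$ on which $k\cdot\Omega\notin\mathbb Z$ whenever $k_1\ne0$ and $|k_1|,|k_2|\le2$. We also require that $\Omega_2$ be an integer only at $z=1$. Use (5) with $\chi=1$ and $k=(1,0)$ or $(1,-1)$. Then

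$$u'=2ip_k,\qquad p_k(z)=\frac{\pi\,k\cdot\Omega'}{4\sin^2(\pi k\cdot\Omega)}.$$

Expand $F\,\mathbf e(k\cdot x)$ in harmonics. By (5) again, those that depend on $x_1$ contribute $O(\varepsilon^2)$. Hence

$$\int \mathbf e(x_1)\,dm=\varepsilon\int p_{(1,0)}\big(1+\mathbf e(x_2)\big)dm+O(\varepsilon^2),$$

$$\int \mathbf e(x_1-x_2)\,dm=\varepsilon\int p_{(1,-1)}\big(1+\mathbf e(-x_2)\big)dm+O(\varepsilon^2).$$

The function $p_k(z)-p_k(1)$ is smoothly divisible by $\mathbf e(\pm\Omega_2)-1$. By (5), we may therefore replace $p_k$ by $p_k(1)$ in the terms containing $\mathbf e(\pm x_2)$. Take imaginary parts and note that $p_{(1,0)}(1)-p_{(1,-1)}(1)=C_*$. This yields

$$\lambda=-\varepsilon(1+C_*\varepsilon)\int\sin2\pi x_2\,dm+O(\varepsilon^3),\tag{6}$$

which proves (c). ∎

Only finitely many smooth test functions were used. Thus (6) also holds when $\lambda=O(\varepsilon)$ and $m$ is invariant only up to errors $O(\varepsilon^3)$ on these functions.

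## 4 Existence of Secondary Tori

### 4.1 Tubes at Unit Action

**Theorem 2.** *As $\varepsilon\to0^+$, the supremum of the fluxes for which $f$ has a secondary torus whose orbit lies in $\mathbb T^2\times J_1$ is*

$$\varepsilon+\frac{\pi}{\sin^2\pi\gamma}\,\varepsilon^2+O(\varepsilon^3).$$

*In particular, for every small $\varepsilon>0$ there is a secondary torus at some $\lambda>\varepsilon+\varepsilon^2$. It is $f$-invariant and winds around the $x_1$ direction.*

*Proof.* The upper bound is Theorem 1(c). For the lower bound put $\varepsilon=\mu^2$, $\lambda=\mu^2\ell$ and $z=1+\mu P$. Dropping integers, (1) becomes

$$P'=P+\mu(g(x)+\ell),\qquad x_1'=x_1+\gamma+\mu P',\qquad x_2'=x_2+4\mu P'+2\mu^2P'^2.\tag{7}$$

Apply Lemma 1 with $N\ge5$ and with $\ell$ as a parameter. In the coordinates $(x_1,x_2,P)$ we have $K=(P,4P,g+\ell)$. So $Z$ has only a $P$ component, and $\Psi$ changes $x_2$ by $O(\mu^2)$. The planar part of $X/\mu$ has local Hamiltonian

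$$H=2P^2+\frac{\cos2\pi x_2}{2\pi}-\ell x_2+O(\mu).$$

*The fold.* Let $P_0(x_2)$ solve $H_P=0$. Near $x_2=-\frac14$ the equilibria form a curve $\ell=\mathcal L(x_2,\mu)=-\sin2\pi x_2+O(\mu)$. The function $\mathcal L$ has a nondegenerate maximum $\ell_c$ at a point $x_c$.

The equilibrium with $x_2=-\frac14$ corresponds to an invariant circle of the normal form. The image under $\Psi$ of its uniform measure is $f$-invariant up to $O(\varepsilon^3)$, and $\sin2\pi x_2=-1+O(\varepsilon^2)$ on its support. By (6),

$$\ell_c\ge \mathcal L(-\tfrac14,\mu)=1+C_*\varepsilon+O(\varepsilon^2).\tag{8}$$

Now put $\ell=\ell_c-\eta^4$, $x_2=x_c+\eta^2Q$ and $P=P_0(x_2)+\eta^3\Pi$. Up to an additive constant,

$$\eta^{-6}H=2\Pi^2+Q-\tfrac{2\pi^2}3Q^3+O(|\mu|+|\eta|).$$

This is analytic in $(\mu,\eta)$, and $(Q,\Pi)$ moves at $\mu\eta$ times its Hamiltonian field. The variation of the $x_1$ component of $X$ is also divisible by $\mu\eta$. Along a compact family of ovals, the coordinates $(\psi,r)$ and the function $\Delta(r,\mu,\eta)=\det(\alpha',\alpha'')$ are therefore analytic near $\mu=\eta=0$.

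*Curvature.* Fix a small $\eta>0$ and let $\mu\to0$. By (7), the quantity $x_1-x_2/4$ increases by $\gamma-\mu^2P'^2/2$ at each step. Averaging this identity over a torus of the normal form gives

$$\alpha_1=\frac\mu\tau+O(\mu^2),\qquad\alpha_2=\gamma-\frac{\mu^2}8\frac{\mathcal S}{\tau}+O(\mu^3).$$

Here $\tau$ is the period and $\mathcal S=\oint P\,dx_2$ is the area of the corresponding oval of $H|_{\mu=0}$. The period diverges at the separatrix, whereas $\mathcal S$ is bounded and nonconstant. So $1,\tau,\mathcal S$ are linearly independent, and the coefficient of $\mu^3$ in $\Delta$ is not identically zero. This coefficient does not depend on $N$.

Consequently the Taylor series of $\Delta$ in $(\mu,\eta)$ has a nonzero term of some total degree $d$ independent of $N$. Take $N=200(d+1)+3$. The lowest homogeneous part of $\Delta$ has degree at most $d$. Choose $c\in[1,2]$ and an interval of $r$ on which this part does not vanish along $\eta=c\mu$.

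For $\eta=c\mu$ we then have $|\Delta|\ge\mu^{d+1}$ when $\mu$ is small. The remainder in the scaled coordinates is $O(\mu^{N-2})$. Lemma 2 gives an invariant torus at $\lambda=\varepsilon(\ell_c-c^4\varepsilon^2)$, and (8) completes the proof. ∎

### 4.2 Periodic Orbits at Large Action

**Theorem 3.**

(a) *For every $(\varepsilon,\lambda)\in\mathcal C$, the map $f$ has infinitely many periodic orbits.*

(b) *For every $L$ there is an open and dense subset of $\mathcal C$ on which $f$ has a secondary torus whose orbit lies in $z>L$.*

*Consequently, the closure of the set of parameters with a secondary torus is exactly $\overline{\mathcal C}$. For a residual subset of $\mathcal C$ there are infinitely many such tori, at arbitrarily large action.*

The proof occupies the rest of this section. The idea is that at large $z$ a tiny change of action moves $x_2$ anywhere on its circle, so that $x_2$ acts as a control on the other two variables.

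Fix a large integer $n$, the *level*, and put

$$m=n-\gamma,\qquad h=(4m-\tfrac12)^{-1},\qquad y=z-m,\qquad\varphi(y)=y+2hy^2.$$

Call $Y$ *admissible* if $\varphi(Y)/h+2m^2\in\mathbb Z$. For any sequence of admissible $Y_t$, the equations

$$y_{t+1}-y_t=F(\theta_t,v_t),\qquad\theta_t-\theta_{t-1}=y_t,\qquad\varphi(y_t)=\varphi(Y_t)+h(v_t-v_{t-1})\tag{9}$$

describe lifts of (1) to $\mathbb R^3$. The choice of $Y_t$ specifies the integer subtracted from $x_2$ at step $t$. If $Y_t$ has period $q$, these lifts compose to a volume-preserving *return map* $R$ of $\mathbb R^3$ that covers $f^q$.

We look for $q$-periodic solutions with unknowns $\theta_0$ and $v=(v_0,\dots,v_{q-1})$. The last two equations of (9) determine the $y_t$ and the remaining $\theta_t$. In particular,

$$y_t=Y_t+h(1-4hY_t)(v_t-v_{t-1})+O(h^3).$$

Put $E=-\sum Y_t/(4h^2)$, where sums run over a period. Periodicity is equivalent to the $q+1$ equations

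$$F(\theta_t,v_t)=y_{t+1}-y_t\quad(0\le t<q),\qquad\frac1{4h^2}\sum(y_t-Y_t)=E.\tag{10}$$

We regard $h,Y,E$ as independent data. Summation by parts shows that (10) is analytic at $h=0$, where it becomes

$$F(\theta_t,v_t)=D_t,\qquad W:=\sum v_tD_t=E,\qquad\text{with }D_t=Y_{t+1}-Y_t.\tag{11}$$

A *loop* is a solution of (11) with $q\ge5$, $\sum Y_t=0$ and $D_2/D_3$ irrational. We write $a_t=F_\theta(\theta_t,v_t)$ and $b_t=F_v(\theta_t,v_t)$.

**Lemma 4.** *Let $(Y^*,E^*)$ be the data of a loop. There are levels $n\to\infty$ and admissible vectors $Y\to Y^*$ with $-\sum Y_t/(4h^2)\to E^*$. If $Y^*_0=Y^*_1$, we may take $Y_0=Y_1$.*

*Proof.* By (3), we can choose $n\to\infty$ so that $2qm^2+2\sum(Y_t^*)^2\to0$ modulo one. The admissible neighbors of an admissible $Y$ are $Y\pm(h-4h^2Y)+O(h^3)$.

Start with admissible values $Y_t=Y_t^*+O(h)$, equal for $t=0,1$ if required. Then $h^{-1}\sum Y_t$ is bounded. By admissibility it is congruent to $-2qm^2-2\sum Y_t^2$, which tends to zero modulo one. Moving $Y_2$ by a bounded number of steps makes $h^{-1}\sum Y_t=o(1)$, that is, $E=o(1/h)$.

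Raising $Y_{t+1}$ by one step and lowering $Y_t$ by one step changes $E$ by $Y_{t+1}-Y_t+O(h)$. Performing this move or its inverse $o(1/h)$ times with $t=2$ brings $E$ within a bounded distance of $E^*$. It changes $Y$ by $o(1)$.

The numbers $D_2^*$ and $D_3^*$ generate a dense subgroup of $\mathbb R$. For any given tolerance, a bounded number of further moves with $t=2,3$ therefore brings $E$ within that tolerance of $E^*$. A diagonal argument finishes the proof. ∎

*Proof of Theorem 3(a).* For one of $\theta=\pm\frac13$, the values $F(\theta,0)$ and $F(\theta,\frac12)$ have opposite signs. Thus $F$ has a zero at which $F_v\ne0$. The derivative $F_\theta$ cannot vanish identically along the zero curve through this point. Otherwise $v$ would be constant on that curve, whereas $1,\sin\pi\theta,\sin2\pi\theta$ are linearly independent. Choose a zero with $F_\theta F_v\ne0$.

Take $q=5$ and a small vector $Y^*$ with zero sum and $D_2/D_3$ irrational. Solve $F(\theta_t,v_t)=D_t$ for $v_t$ near the chosen zero. Replacing $v_2$ by $-v_2$ preserves these equations and $a_2$, and reverses the sign of $b_2$. We may therefore assume that $\sum D_ta_t/b_t\ne0$.

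After the $v_t$ are eliminated, this sum equals $-dW/d\theta_0$. So the loop is a nondegenerate solution of (11). Lemma 4 and the implicit function theorem give solutions of (10) at arbitrarily high levels. ∎

### 4.3 Loops with One Critical Passage

To obtain tori we let $b_t$ vanish once per period. Define

$$A=v_1-2v_0+v_{-1}+\frac{D_1}{b_1}+\frac{D_{-1}}{b_{-1}},\qquad B=\sum_{0<t<q}\frac{D_ta_t}{b_t}.$$

**Lemma 5.** *For a dense set of parameters in $\mathcal C$ there is a loop with $Y_0=Y_1$ and the following properties.*

(i) *$b_0=0$, $a_0\ne0$, $F_{vv}(\theta_0,v_0)\ne0$, and $b_t\ne0$ for $0<t<q$.*

(ii) *$A=0$ and $B\ne0$.*

(iii) *For fixed $Y$, the $q+3$ functions $F(\theta_t,v_t)$, $b_0$, $A$, $W$ have nonzero Jacobian with respect to $(\theta_0,v,\varepsilon,\lambda)$.*

*Proof.* Take $(\varepsilon,\lambda)\in\mathcal C$ with $\lambda\ne0$. There is a solution $\theta_*$ of $\lambda+\varepsilon G(\theta_*)=0$ with

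$$c:=-\varepsilon G'(\theta_*)>0,\qquad\kappa:=\tfrac12F_{vv}(\theta_*,0)=-4\pi^2\varepsilon\sin\pi\theta_*\ne0.$$

It lies in $(\frac13,\frac53)$ if $\varepsilon>0$, and in $(-\frac13,\frac13)$ if $\varepsilon<0$. The ratio $c/\kappa$ is a nonconstant analytic function of $\theta_*$ alone. Hence $(c,\kappa)$ are local coordinates on a dense open set of parameters. Fix a point of this set, with $c=c_0$.

*Reduction to a model.* Let $\Theta_t$ be a periodic sequence with $\Theta_0=0$ and $\Theta_{\pm1}=\pm1$. Put $d_t=\Theta_{t+1}-2\Theta_t+\Theta_{t-1}$. With $\varsigma=\operatorname{sign}\kappa$ and $\mu$ small, set

$$\theta_t=\theta_*+\varsigma\mu^2\Theta_t,\qquad Y_t=\theta_t-\theta_{t-1},\qquad v_t=\mu|\kappa|^{-1/2}V_t .$$

Then $Y_0=Y_1$, and $v_0=0$ solves $F(\theta_0,v_0)=D_0$ and $b_0=0$ exactly. By (2), the other equations $F(\theta_t,v_t)=D_t$ read

$$V_t^2=d_t+c\Theta_t+O(\mu^2).$$

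Suppose that $d_t+c_0\Theta_t>0$ for $0<t<q$. Then the solutions, with any choice of signs, are analytic in $(c,\kappa,\mu)$, and (i) holds for small $\mu\neq0$. Moreover,

$$A=\mu|\kappa|^{-1/2}\big(\hat A+O(\mu^2)\big),\qquad W=\varsigma\mu^3|\kappa|^{-1/2}\big(\hat W+O(\mu^2)\big),\qquad B=-\tfrac c2\mu|\kappa|^{-1/2}\big(\hat B+O(\mu^2)\big).$$

Here the hatted quantities are functions of $c$, evaluated with $V_t=\pm\sqrt{d_t+c\Theta_t}$:

$$\hat A=\sum_{t=\pm1}\Big(V_t+\frac{d_t}{2V_t}\Big),\qquad\hat W=\sum_{0<t<q}d_tV_t,\qquad\hat B=\sum_{0<t<q}\frac{d_t}{V_t}.$$

*Choice of the sequence.* Take $\Theta_2=2+c_0$ and $\Theta_{-2}=-2+\frac32c_0$, so that $d_1=c_0$ and $d_{-1}=\frac32c_0$. At $c=c_0$ choose $V_1=\sqrt{2c_0}$ and $V_{-1}=-V_1/2$. Substitution gives

$$\hat A(c_0)=0,\qquad\hat A'(c_0)=\frac3{8V_1}+\frac1{4V_{-1}}=-\frac1{8V_1}\ne0 .$$

Choose $q\ge8$ with $4\sin^2\frac\pi{2(q-4)}<c_0$, and put

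$$\Theta_t=M\sin\frac{\pi(t-2)}{q-4},\qquad3\le t\le q-3 .$$

For large $M$ we have $d_t+c_0\Theta_t>0$ and $d_t\ne0$ for $2\le t\le q-2$. A small change of $\Theta_4$ preserves this and makes $d_2/d_3$ irrational.

Among the eight choices of sign for $V_2,V_3,V_4$, each of $\hat W(c_0)$ and $\hat B(c_0)$ vanishes for at most three, by Sperner's theorem. Choose the signs so that neither vanishes.

*Conclusion.* For small $\mu$, the implicit function theorem gives $c=c_0+O(\mu^2)$ with $A=0$. This proves (ii) at parameters arbitrarily near the initial ones.

By (i), the equations $F(\theta_t,v_t)=D_t$ and $b_0=0$ are nondegenerate in $(\theta_0,v)$. After these variables are eliminated, the Jacobian of $(A/\mu,W/\mu^3)$ with respect to $(c,\kappa)$ tends to a nonzero multiple of $\hat A'(c_0)\hat W(c_0)$. This proves (iii). ∎

### 4.4 Tuning the Multipliers

Fix a loop from Lemma 5. Consider a periodic solution of (9) close to it, with $Y_0=Y_1$. Let $(\eta_t,\xi_t,\zeta_t)$ be the deviation of a nearby orbit in $(\theta_t,v_t,y_t)$. Put

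$$e_t=(1+4hy_t)^{-1},\qquad k_t=4(y_{t+1}-y_t)e_te_{t+1},\qquad u_t=\eta_t-he_t\xi_t .$$

The last equation of (9) gives $\zeta_t=he_t(\xi_t-\xi_{t-1})+n_t$, where $n_t=-2he_t\zeta_t^2$. The other two become, exactly,

$$\begin{aligned}u_{t+1}&=u_t+h^2k_t\xi_t+n_{t+1},\\ h(e_{t+1}\xi_{t+1}+e_t\xi_{t-1})&=\tilde b_t\xi_t+a_tu_t+r_t .\end{aligned}\tag{12}$$

Here $\tilde b_t=b_t+h(e_t+e_{t+1}+a_te_t)$, and $r_t$ is $n_t-n_{t+1}$ plus the nonlinear part of $F$ at $(\theta_t,v_t)$. Since $Y_0=Y_1$,

$$k_0=4h(v_1-2v_0+v_{-1})+O(h^2).\tag{13}$$

In this subsection we linearize, so $n_t=r_t=0$. The coefficients below are analytic functions of $h$, $Y$ and $(\theta_0,v,\varepsilon,\lambda)$, whether or not (10) holds.

*Eliminating the noncritical steps.* For $0<t<q$ we have $b_t\ne0$. Hence (12) on this range can be solved uniquely in terms of $\xi_0$, $\xi_q$ and either $u_1$ or $u_q$.

In terms of $(\xi_0,\xi_q,u_1)$, the coefficient of $u_1$ in $\xi_t$ is $-a_t/b_t+O(h)$. The coefficient of $\xi_0$ is $h/b_1+O(h^2)$ for $t=1$, and is $O(h^2)$ for $1<t<q$. The symmetric statement holds for $\xi_q$. Summing the first equation of (12) gives

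$$u_q=\rho u_1+p_+\xi_0+p_-\xi_q,\qquad\rho=1-4h^2\big(B+O(h)\big),\qquad p_\pm=h^3\Big(\frac{k_{\pm1}}{b_{\pm1}}+O(h)\Big).$$

We also have

$$he_1\xi_1=\Lambda_+\xi_q+O(h^2)\xi_0+O(h)u_1,\qquad he_0\xi_{q-1}=\Lambda_-\xi_0+O(h^2)\xi_q+O(h)u_q,$$

$$\Lambda_\pm=h^q\big((b_1\cdots b_{q-1})^{-1}+O(h)\big).$$

To find $\Lambda_+$, set $\xi_0=u_1=0$ and $\xi_1=1$. Iterating (12) forward gives $h^{t-1}\xi_t=b_1\cdots b_{t-1}+O(h)$. Iterating backward gives $\Lambda_-$.

*The critical step.* For $t\in q\mathbb Z$ put $\sigma_t=u_t-p_-\xi_t$. Substituting the formulas above in (12) at $t=0$ gives

$$\Lambda_+\xi_q+\Lambda_-\xi_{-q}=\mathcal B\xi_0+\tilde a\sigma_0,\qquad\sigma_q=\rho\sigma_0+\mathcal A\xi_0.\tag{14}$$

Here $\mathcal B=b_0+O(h)$ and $\tilde a=a_0+O(h)$. By (13),

$$\mathcal A=\rho(p_-+h^2k_0)+p_+=4h^3\big(A+O(h)\big).$$

The triple $(\xi_{-q},\xi_0,\sigma_0)$ determines $u_0$ and $\xi_{-1}$, and hence the whole linearized solution. It is therefore a local coordinate system at the periodic point, and (14) represents $DR$. The determinant of (14) is $\rho\Lambda_-/\Lambda_+$, so $\Lambda_-=\Lambda_+/\rho$ on periodic solutions.

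For $\tau=2\cos\omega$ near $-1$, we adjoin to (10) the two equations

$$\mathcal B=\Lambda_+(1+\tau-\rho),\qquad\frac{\mathcal A}{4h^3}=\frac{\Lambda_+(\rho-1)(\tau-\rho-\rho^{-1})}{4h^3\tilde a}.\tag{15}$$

They make the characteristic polynomial of (14) equal to

$$(x-\rho)\big(x^2-(1+\tau-\rho)x+\rho^{-1}\big)-(\rho-1)(\tau-\rho-\rho^{-1})x=(x-1)(x^2-\tau x+1).$$

Equations (15) are analytic at $h=0$, where they reduce to $b_0=0$ and $A=0$. By Lemma 5(iii), the implicit function theorem solves (10) and (15) for $(\theta_0,v,\varepsilon,\lambda)$.

We insert the admissible data of Lemma 4. At arbitrarily high levels, this yields an analytic curve of parameters along which $R$ has a fixed point with multipliers $1,e^{\pm i\omega}$. As the level grows, these curves converge to the parameters of the loop.

*Transversality.* In the notation of Proposition 3, we claim that $\partial_ps'\ne0$ for $p=(\varepsilon,\lambda)$. Otherwise the derivative of $R-\mathrm{id}$ with respect to the point and the parameters would have rank two, and thus a three-dimensional kernel. This kernel injects into the kernel of the derivative of (10). By Lemma 5(iii), the latter has dimension $(q+3)-(q+1)=2$, a contradiction.

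### 4.5 Quadratic Terms of the Return Map

Take $\tau=-1$ and rescale, for $t\in q\mathbb Z$, by

$$\xi_t=\frac{2\Lambda_+}{F_{vv}}U_t,\qquad\sigma_t=\frac{2\Lambda_+^2}{\tilde aF_{vv}}S_t,\qquad F_{vv}=F_{vv}(\theta_0,v_0).$$

To find the quadratic terms of $R$, we restore the sources $n_t,r_t$ in (12) and evaluate them on solutions of the linearized equations.

Suppose that $(U_{-q},U_0,S_0)$ has size one. By (14) and (15), $\xi_0$ and $\xi_{\pm q}$ are $O(h^q)$, while $u_0$ and $u_1$ are $O(h^{q+3})$. It follows that $\xi_t=O(h^{q+1})$ for $0<|t|<q$, and that $\eta_t,\zeta_t=O(h^{q+1})$ for $-q<t\le q$. Therefore

$$n_t=O(h^{2q+3}),\qquad r_t=O(h^{2q+2})\quad(0<|t|<q),\qquad r_0=\tfrac12F_{vv}\xi_0^2+O(h^{2q+1}).$$

In the elimination of Section 4.4, these sources change each noncritical $\xi_t$ by $O(h^{2q+2})$. They add $r_0+O(h^{2q+3})$ to the right side of the first equation of (14), and $O(h^{2q+3})$ to the second. Through second order, the return map is thus

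$$\begin{aligned}U_q&=(1+\tau-\rho)U_0-\rho^{-1}U_{-q}+S_0+U_0^2+O(h),\\ S_q&=\rho S_0+(\rho-1)(\tau-\rho-\rho^{-1})U_0+O(h^3).\end{aligned}\tag{16}$$

Each error here denotes a quadratic form with coefficients of the stated order.

Put $\widetilde S_0=S_0-(\rho-1)(U_0-\rho^{-1}U_{-q})$. Because $B\ne0$, the number $\rho-1$ has exact order $h^2$. Hence (16) gives, through second order,

$$\widetilde S_q=\widetilde S_0-(\rho-1)\big(U_0^2+O(h)\big).$$

As $h\to0$, the eigenvectors in the coordinates $(U_{-q},U_0,S_0)$ converge to $(1,1,3)$ and $(e^{\mp i\omega},1,0)$. Normalize them so that $U_0=s+w+\bar w$. Then $\widetilde S_0=(3+O(h))s$, and we read off

$$A_1=-\frac{\rho-1}3\big(1+O(h)\big),\qquad A_2=-\frac{2(\rho-1)}3\big(1+O(h)\big),\qquad A_3=\frac{e^{i\omega}}{2i\sin\omega}+O(h).$$

The limit of $A_3$ is the $w$ coordinate of the vector $(0,1,0)$. For small $h$ we conclude that $A_1A_2>0$ and $A_3\ne0$.

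*Proof of Theorem 3(b).* Every open subset of $\mathcal C$ contains the parameters of a loop from Lemma 5. By Sections 4.4 and 4.5, it also contains a parameter curve satisfying the hypotheses of Proposition 3, at as high a level as we wish. It therefore contains an open set on which $R$ has an invariant torus bounding a small solid torus.

This solid torus projects injectively to $\mathbb T^2\times\mathbb R$ and is invariant under $f^q$. Its orbit lies in $z=m+O(1)$, hence in $z>L$ at a high enough level. This proves (b).

The statement about the closure now follows from Theorem 1(a). The residual statement follows by intersecting the open dense sets for $L=1,2,\dots$. ∎

## 5 Conclusion

The flux needed to remove every bounded orbit of (1) is $\frac{3\sqrt3}2|\varepsilon|$, and secondary tori occur arbitrarily close to this threshold at every scale of forcing. In a bounded window at small $\varepsilon$, only one harmonic of the force can resonate at a time. This explains the smaller threshold $\varepsilon+O(\varepsilon^2)$ observed in [FL14].

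Several questions remain.

1. Theorem 3 gives periodic orbits at every point of $\mathcal C$, but tori only on an open dense subset. Does that subset have full measure?
2. The construction tunes both parameters. Are there tori for a dense set of large $\varepsilon$ at a prescribed flux, such as $\lambda=0$?
3. The tori of Theorem 3 are contractible in the phase space. Do tubes that wind around an angle also exist at large $\varepsilon$?
4. How high must the action be to trap an orbit when $1<|\lambda/\varepsilon|<g_*$? By Theorem 1(b), for a fixed ratio the height diverges as $\varepsilon\to0$.

## References

[Aub92] S. Aubry. The concept of anti-integrability: definition, theorems and applications to the standard map. In *Twist Mappings and Their Applications*, IMA Vol. Math. Appl. 44, 7–54, 1992.

[Bro81] H. W. Broer. Quasi periodic flow near a codimension one singularity of a divergence free vector field in dimension three. In Lecture Notes in Math. 898, 1981.

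[CS90] C.-Q. Cheng and Y.-S. Sun. Existence of invariant tori in three-dimensional measure-preserving mappings. *Celestial Mech. Dynam. Astronom.* 47, 275–292, 1990.

[DM09] H. R. Dullin and J. D. Meiss. Quadratic volume-preserving maps: invariant circles and bifurcations. *SIAM J. Appl. Dyn. Syst.* 8, 2009. arXiv:0807.0678.

[DM12] H. R. Dullin and J. D. Meiss. Resonances and twist in volume-preserving mappings. *SIAM J. Appl. Dyn. Syst.* 11, 2012. arXiv:1003.0922.

[DMS00] H. R. Dullin, J. D. Meiss and D. Sterling. Generic twistless bifurcations. *Nonlinearity* 13, 2000.

[Dua94] P. Duarte. Plenty of elliptic islands for the standard family of area preserving maps. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 11, 359–409, 1994.

[FL14] A. M. Fox and R. de la Llave. Barriers to transport and mixing in volume-preserving maps with nonzero flux. arXiv:1406.7569, 2014.

[GMO06] S. V. Gonchenko, J. D. Meiss and I. I. Ovsyannikov. Chaotic dynamics of three-dimensional Hénon maps that originate from a homoclinic bifurcation. *Regul. Chaotic Dyn.* 11, 2006. arXiv:nlin/0510061.

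[GRF06] I. Guarneri, L. Rebuzzini and S. Fishman. Arnol'd tongues and quantum accelerator modes. *Nonlinearity* 19, 2006. arXiv:quant-ph/0512086.

[MMSV18] J. D. Meiss, N. Miguel, C. Simó and A. Vieiro. Accelerator modes and anomalous diffusion in 3D volume-preserving maps. arXiv:1802.10484, 2018.

[SM71] C. L. Siegel and J. K. Moser. *Lectures on Celestial Mechanics*. Springer, 1971.

[VM12] U. Vaidya and I. Mezić. Existence of invariant tori in three dimensional maps with degeneracy. *Phys. D* 241, 1136–1145, 2012.

[Xia92] Z. Xia. Existence of invariant tori in volume-preserving diffeomorphisms. *Ergodic Theory Dynam. Systems* 12, 621–631, 1992.

[Yoc92] J.-C. Yoccoz. Travaux de Herman sur les tores invariants. *Astérisque* 206, 311–344, 1992.
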